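\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}
\newcommand{\stat}[1]{\medskip\noindent{\it #1}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{Inside and outside tests of electromagnetic wave localization
are equivalent in two-dimensional random dielectric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study E-polarized waves in random arrays of identical, lossless,
non-overlapping dielectric cylinders. Two scenarios are compared:
(1) transmission across a slab, and (2) transmission from a source
buried in the array. Simulations have suggested that waves may be
blocked in the first without being confined in the second. We prove
that this cannot persist in large samples. When the field is recorded
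over the whole surface, both scenarios are governed by one bulk decay
rate, and a sufficiently small transmission at a single large size
forces that rate to be positive. This holds at almost every frequency
for any contrast, and at every frequency if the centers are separated
by more than the optical diameter of a cylinder. In the latter case a
positive rate implies Anderson localization. We also prove that
localization does occur, in an explicit frequency window, for thin
cylinders of high index, although the random array has neither an
underlying lattice nor a spectral gap.
\end{abstract}

\maketitle

Disorder alone can trap a wave. Repeated scattering may build up an
interference pattern that holds the energy in a bounded region, so
that the modes of an infinite medium decay exponentially in space.

For electromagnetic (EM) waves this effect has been pursued for four
decades\cite{John,Sigalas,Wiersma,Chabanov,Froufe}. Yet even for the
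simplest system, identical dielectric cylinders at random positions,
three basic issues remain.

The first is what a transmission measurement proves. Absorption can
imitate localization\cite{Scheffold,Chabanov}. Gupta, Chen and
Ye\cite{GCY} argued that the test is ambiguous even without
absorption. They simulated an `Outside' scenario, in which the wave
crosses the sample, and an `Inside' scenario, in which the source is
buried in it. The two decay rates agreed within the bandgaps of the
regular array, but between the gaps only the `Outside' transmission
decayed. Rigorous theory has not decided whether such a difference can
survive in large samples. The known finite-size criteria for
localization\cite{vDK,GK,ASFH} refer to closed boxes. A link between
the conductance of open samples and the spectrum has been proved in
one dimension\cite{BJLP}, where a wave cannot escape sideways.

The second is the role of bandgaps. Localization of classical waves
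has been proved near band edges of randomly perturbed periodic
media\cite{FK}, recently also for inclusions of random radii on a
lattice\cite{CT}. It has been proved as well for a reduced model of
periodic resonators with random material constants\cite{Ammari}. When
only the positions are random, the theorems known to us concern
Schr\"odinger operators near the bottom of the
spectrum\cite{GHK,KLNS}. One obstacle is that moving a scatterer may
shift an eigenfrequency either way, which makes accidental resonances
hard to control.

The third is whether all waves are localized in two
dimensions\cite{gang4}. A recent preprint\cite{OAI} reports pure point
spectrum at every disorder for the lattice Anderson model with uniform
site energies. It does not assert exponential decay of the modes, and
it does not treat continuous media.

In this Letter we settle the first issue for large samples, by proving
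that the two scenarios measure the same rate. On the second, we give
what is to our knowledge the first proof of localization of EM waves
in two dimensions by positional disorder alone, in a medium with no
gap. The third is left open. The main new steps are a proof that
spreading well separated cylinders apart lowers {\it every}
eigenfrequency, and an argument that turns four opaque slabs into an
enclosure. They are combined with an adaptation of the standard
multiscale analysis\cite{FS,vDK,GK}.

The system consists of parallel cylinders of radius $a$ and refractive
index $n>1$ in vacuum. The electric field $u$ is along the axes and,
as a function of $z=(x_1,x_2)$, obeys
\BE
Hu\equiv-\Delta u-k^2\epsilon u=0, \label{wave}
\EE
where $\epsilon=n^2$ in the cylinders and $\epsilon=1$ elsewhere. We
write $\lambda=k^2$. The spectrum is that of $-\epsilon^{-1}\Delta$ on
$L^2(\epsilon\,dz)$.

Lengths are scaled so that the centers are more than $2$ apart, and
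$a<1$. Candidate centers form a Poisson process and carry independent
marks, uniform in $[0,1]$. Two candidates conflict if they are at most
$2$ apart. We accept each candidate whose mark is lower than those of
all remaining candidates in conflict with it, discard the candidates
in conflict with an accepted one, and repeat for a fixed number of
rounds. One round gives the Mat\'ern hard-core ensemble, and many
rounds approach random sequential addition. The ensemble is
homogeneous and isotropic, and the fate of a candidate depends only on
those within a fixed distance $r_0$. The number density is $\rho$ and
the filling factor is $\beta=\pi\rho a^2$.

Let $Q(z,r)$ be the open square of center $z$ and half-side $r$, and
$Q(r)=Q(0,r)$. In connection with squares, distances are taken in the
maximum norm. Let $G(w,z)=G(z,w)$ be the outgoing field at $w$ of a
unit line source at $z$. The sample size $L$ is a large integer.

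In the `Inside' scenario we keep the cylinders centered in $Q(L)$. The
transmission $\Tin$ is the supremum of $|G(w,z)|$ over $z\in Q(1)$ and
$w$ within distance $5$ of the boundary of $Q(L)$.

In the `Outside' scenario the system is periodic in $x_2$ with period
$W$, so that nothing passes around the sample, and we keep the
cylinders centered in $0<x_1<L$. The transmission $\Tout$ is the
supremum of $|G(w,z)|$ over $z$ within distance $5$ of one face and
$w$ within distance $5$ of the other. The width is drawn uniformly
from those $W\in[4L,8L]$ for which $kW/2\pi$ is at least $1/4$ from
any integer. This excludes grazing diffraction orders.

We call a probability {\it negligible} if it falls faster than every
power of $L$. Our results are as follows.

\stat{Theorem 1.} For every $k>0$ if $na<1$, and for almost every
$k>0$ otherwise, there is a rate $\gamma(k)\in[0,\infty]$, determined
by the infinite medium, with these properties.

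(i) If $g<\gamma$, then $\Pr\{\Tout\ge e^{-gL}\}$ and
$\Pr\{\Tin\ge e^{-gL}\}$ are both negligible.

(ii) If $g>\gamma$, there is $c>0$ such that for all large $L$
\[
\Pr\{\Tout\ge e^{-gL}\}\ge c,\quad
\Pr\{\Tin\ge e^{-gL}\}\ge cL^{-2}.
\]

(iii) There are a numerical constant $c_0>0$ and a size $L_0$,
depending on $k$ and the ensemble, such that $\gamma>0$ if, for a
single $L\ge L_0$, either $\Pr\{\Tout\ge L^{-100}\}\le c_0$ or
$\Pr\{\Tin\ge L^{-100}\}\le c_0L^{-2}$.

(iv) If $na<1$, the set $\{k^2:\gamma(k)>0\}$ is open. Almost surely
the spectrum of the infinite medium in this set is pure point, with
exponentially decaying modes.

\medskip
In particular, let $t_{\rm in}$ and $t_{\rm out}$ be the levels that
the two transmissions exceed with probability $L^{-3}$. By (i) and
(ii), the following limits exist and agree:
\BE
\lim_{L\to\infty}\frac{\ln t_{\rm in}}{L}
=\lim_{L\to\infty}\frac{\ln t_{\rm out}}{L}=-\gamma .
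\EE
No bandgap is assumed. The almost-every-frequency statement covers the
values $n^2=10$ and $\beta=0.28$ of Ref.~\onlinecite{GCY}.

\stat{Theorem 2.} Fix the ensemble of centers and the product
$b=na<1$, so that $n^2\beta=\pi\rho b^2$ is fixed. Put
$k_0^2=2/[b^2\ln(1/a)]$, and let $J$ be a compact subinterval of
\BE
1<k^2/k_0^2<1+n^2\beta . \label{window}
\EE
There is $c>0$ such that, for all small enough $a$, $\gamma(k)\ge ck$
whenever $k^2/k_0^2\in J$. Almost surely the spectrum is the whole
half-line $[0,\infty)$, and in $k_0^2J$ it is pure point, with a dense
set of eigenvalues and exponentially localized modes.

\medskip
We now give the proofs. Norms are $L^2$ norms. Constants $C,c>0$ may
depend on $k$ and the ensemble but not on sizes, and $C_0$ denotes
numerical constants. Two elementary facts are used throughout. If $u$
solves Eq.~(\ref{wave}) in $Q(z,1)$, interior regularity gives
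\BE
|u(z)|+|\nabla u(z)|\le C\|u\|_{Q(z,1)}, \label{reg}
\EE
with $C$ bounded by a polynomial in $nk$. For a smooth cutoff $\chi$,
\BE
H(\chi u)=\chi Hu-[\Delta,\chi]u, \label{cut}
\EE
where $[\Delta,\chi]u=2\nabla\chi\cdot\nabla u+u\Delta\chi$. All
cutoffs vary over distances of order one.

First we show that resonances are rare. A {\it closed system} of size
$N=\max(N_1,N_2)$ is a torus with sides $sN_1$ and $sN_2$, where
$N_1,N_2\ge10$ are integers and $s$ is uniform in $[1,2]$. Centers are
generated on it by the rule above, and those in a fixed rectangular
window are kept. In each direction $i$ the window either has an
integer length at most $N_i$ or goes around the torus. Let
$d(\lambda)$ be the distance from $\lambda$ to the spectrum, and
$R=H^{-1}$. Since $1\le\epsilon\le n^2$, we have
$\|R\|\le1/d(\lambda)$, and at most $CN^2$ eigenvalues lie below any
fixed level.

\stat{Lemma 1.} For almost every $\lambda$ there is $C$ such that, for
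all closed systems and all $\eta>0$,
\BE
\Pr\{d(\lambda)\le\eta\}\le CN^7\sqrt\eta . \label{weg}
\EE
If $na<1$, this holds for every $\lambda>0$, uniformly on compact
sets, and with $N^2$ in place of $N^7$.

\medskip
Bounds of this type go back to Wegner\cite{Wegner}. The strategy of
seeking a collective motion that shifts all levels one way is due to
Klopp; see Ref.~\onlinecite{KLNS}.

\stat{Proof.} Fix $\lambda_*$, and consider
\[
\sum_{\rm systems}N^{-7}\Big\langle\sum_{\lambda_j\le\lambda_*+1}
|\lambda-\lambda_j|^{-1/2}\Big\rangle ,
\]
where $\lambda_j$ are the eigenvalues and the brackets denote the
ensemble average. Up to translation there are $O(N^3)$ choices of
sides and window of size $N$. The sum is therefore integrable over
$0<\lambda<\lambda_*$, and so finite almost everywhere. Markov's
inequality gives Eq.~(\ref{weg}).

Now let $b=na<1$. Multiply the sides of the torus and all positions by
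$t\ge1$, keeping the radius $a$. The eigenvalues become $t^{-2}$ times
those of the original system with radius $a/t$. A change of radius can
be produced by a change of coordinates analytic in $t$. Hence the
ordered eigenvalues are continuous and piecewise analytic\cite{Kato},
and first-order perturbation theory gives, for $\lambda_j>0$,
\BE
\frac{d\ln\lambda_j}{d\ln t}
=-2+\frac{(n^2-1)\,a\oint|u|^2}{\int\epsilon|u|^2}. \label{shift}
\EE
Here $u$ is an eigenfunction of the dilated system, and the line
integral runs over all cylinder surfaces.

The unit disks about the centers are disjoint. In each, expand $u$ in
partial waves $f(r)e^{im\varphi}$, with $f$ real up to a constant
factor, and put $A=\int_0^1\epsilon f^2r\,dr$. We claim that
\BE
(n^2-1)a^2f(a)^2\le(2-\kappa)A, \label{key}
\EE
with $\kappa>0$ independent of $m$ and uniform for
$k=\sqrt{\lambda_j}$ in compact subsets of $(0,\infty)$. The radial
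equation is
\BE
r(rf')'=(m^2-k^2\epsilon r^2)f, \label{radial}
\EE
and $\epsilon r^2\le1$ in the unit disk because $na<1$. If $|m|\ge k$,
the coefficient on the right is nonnegative, so $|f|$ increases and
$2A\ge(1-a^2)f(a)^2$. Since $(n^2-1)a^2\le b^2(1-a^2)$,
Eq.~(\ref{key}) holds with $\kappa=2(1-b^2)$.

For $|m|<k$, consider $(rf')^2+(k^2\epsilon r^2-m^2)f^2$. It vanishes
at $r=0$, has derivative $2k^2\epsilon rf^2$ for $r\ne a$, and jumps
by $-k^2(n^2-1)a^2f(a)^2$ at $r=a$. Thus
\begin{multline}
2A-(n^2-1)a^2f(a)^2\\
=k^{-2}f'(1)^2+(1-m^2/k^2)f(1)^2>0. \label{rellich}
\end{multline}
So $(n^2-1)a^2f(a)^2/A<2$ for all $m$ and $k$. This ratio is
continuous in $k$, and for bounded $k$ only finitely many $m$ fall
under the second case. The claim follows.

By Eqs.~(\ref{shift}) and (\ref{key}), every positive eigenvalue
decreases with $t$, and near $\lambda$ its logarithmic derivative is
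at most $-\kappa$. For $\eta\le\lambda/2$, each eigenvalue therefore
stays within $\eta$ of $\lambda$ only for a range $C\eta$ of $\ln t$.
If $\ln t$ is uniform in $[0,h]$, $h\le1$, the dilated system has
$d(\lambda)\le\eta$ with probability at most $CN^2\eta/h$.

The dilated ensemble differs from the original in four ways. The
variable $s$, the conflict distance and the window are multiplied by
$t$, and the Poisson intensity by $t^{-2}$. The two values of $s$ can
be coupled to agree except with probability $Ch$. The expected numbers
of extra candidates, of pairs at a distance between $2$ and $2t$, and
of candidates between the two windows are each at most $CN^2h$. The
two systems can thus be made identical except with probability
$CN^2h$. Hence $\Pr\{d(\lambda)\le\eta\}\le CN^2(h+\eta/h)$, and we
take $h=\sqrt\eta$. For $\eta$ bounded away from zero the bound is
trivial. \done

From now on $\lambda$ is a value for which Eq.~(\ref{weg}) holds. Next
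we pass to open samples, using the familiar idea that a sharp
resonance is nearly a mode of a closed system\cite{Stefanov}. Let $D$
be the set of points within distance $10$ of the square or slab, and
$M$ the norm of $G$ as an operator on $L^2(D)$. If the outgoing
problem is not uniquely solvable, we set $M$ and the transmission to
$\infty$. Applying Eq.~(\ref{reg}) in both variables gives
$|G(w,z)|\le CM$ whenever $Q(w,1)$ and $Q(z,1)$ are disjoint subsets
of $D$.

\stat{Lemma 2.} For the `Inside' sample, and for slabs of integer
thickness at most $3L$ with $W$ as above,
\BE
\Pr\{M>t\}\le CL^8\big(t^{-1/4}+e^{-c\sqrt L}\big). \label{open}
\EE

\stat{Proof.} Center the sample at the origin. Let $r$ be the polar
radius for the square and $|x_1|$ for the slab, so that
$D\subset\{r<2L\}$. If $M>t\ge1$, there is an outgoing $u$ with
$\|u\|_{r<9L}=1$ and $Hu=F$, where $F$ is supported in $D$ and
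$\|F\|\le1/t$. (If $M=\infty$, the Fredholm alternative gives such a
$u$ with $F=0$.) By Green's identity the radiated flux is
$|{\rm Im}\int\bar Fu|\le1/t$. We claim that on $Z=\{8L<r<9L\}$
\BE
\|u\|_Z\le C\big(Lt^{-1/2}+e^{-c\sqrt L}\big). \label{zone}
\EE

For the slab, $u$ on each side of $r>2L$ is a sum of waves
$c_qW^{-1/2}e^{iqx_2+ipr}$ with $p^2=k^2-q^2$. Our choice of $W$ gives
$|p|\ge c/\sqrt L$. The propagating waves obey $\sum p|c_q|^2\le1/t$,
which gives the first term. The evanescent waves are smaller on $Z$
than on $2L<r<3L$ by a factor $e^{-c\sqrt L}$, which gives the second.

For the square, $u=\sum c_mH_m^{(1)}(kr)e^{im\varphi}$ for $r>2L$,
with flux $4\sum|c_m|^2$. The function $h_m=|H^{(1)}_m(kr)|^2$
decreases with $r$, and $h_m\le(2/\pi)(k^2r^2-m^2)^{-1/2}$ for
$kr>|m|$\cite{Watson}. This bounds the waves with $|m|\le6kL$ by the
first term. For $|m|>6kL$ and $r\le4L$, Bessel's equation gives
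\[
\frac{d^2h_m}{d(\ln r)^2}\ge2(m^2-k^2r^2)h_m\ge(6kL)^2h_m .
\]
Hence $h_m(3L)\ge h_m(4L)\cosh[6kL\ln(4/3)]$. These waves are smaller
on $Z$ than on $2L<r<3L$ by a factor $Ce^{-cL}$, and
Eq.~(\ref{zone}) follows.

Cut $u$ off in the middle of $Z$. Regard $\chi u$ as a function on a
torus holding the same cylinders, with sides $20Ls$ and $20Ls$ for the
square, or $20Ls$ and $W=4Ls$ for the slab. By Eqs.~(\ref{reg}) and
(\ref{cut}), $\|H(\chi u)\|\le1/t+C\|u\|_Z$, while
$\|\chi u\|\ge1-\|u\|_Z$. So $d(\lambda)$ is at most a constant times
the right side of Eq.~(\ref{zone}), unless that side exceeds $1/2$, in
which case Eq.~(\ref{open}) is trivial. Lemma 1 completes the proof.
The restriction on $W$ costs at most a factor $3$ in probability.
\done

We now introduce a measure of opacity that refers to no source and no
boundary condition:
\[
\tau(z,\ell)=\sup\{|u(z)|:\ Hu=0,\ |u|\le1\ {\rm in}\ Q(z,\ell)\}.
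\]
The closure of $Q(z,\ell)$ is called a block, and $\sigma(z,\ell)\le1$
is the supremum of $\tau(w,\ell)$ over $w$ in the block. We write
$\sigma(\ell)=\sigma(0,\ell)$ and define
\BE
\gamma=\sup\big\{g:\ \lim_{L\to\infty}
\Pr\{\sigma(L)\ge e^{-gL}\}=0\big\}. \label{gamma}
\EE

Take integers $\ell\ge r_0+10$. Then $\sigma(z,\ell)$ depends only on
the candidates in $Q(z,3\ell)$. Blocks whose centers are at least
$6\ell$ apart are thus independent, and we call them distant. Let $I$
be the single point $\lambda$ or, if $na<1$, a compact interval of
positive numbers. Let $P(\ell,\delta)$ be the supremum, over pairs of
distant blocks, of the probability that both have $\sigma\ge\delta$ at
a common $\lambda\in I$. For a single point,
$P(\ell,\delta)=\Pr\{\sigma(\ell)\ge\delta\}^2$.

\stat{Lemma 3.} For $0<\zeta<1$ there are $p_\zeta>0$, depending only
on $\zeta$, and $K\ge2$ with the following property. If
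$P(\ell,\delta)\le p_\zeta^2$ for one $\ell$ and one
$\delta\le(K\ell)^{-32}$, then $P(L,\delta^{(1-\zeta)L/\ell})$ is
negligible.

\stat{Proof.} We follow the two-block scheme of von Dreifus and
Klein\cite{vDK}, started from a fixed probability as in
Ref.~\onlinecite{GK}. The main step is that, for $Y=L/\ell\ge600$ and
$\delta\le1/2$,
\BE
P(L,\delta^{Y-300})\le C_0Y^8P(\ell,\delta)^2
+CY^4\ell^8\sqrt\delta . \label{step}
\EE

Given a large block with center $z$, cover $Q(z,2L)$ by $O(Y^2)$ small
blocks centered in it. A small block is bad if it has
$\sigma\ge\delta$. To each small center $y$ and each $j=2,\dots,50$,
attach a closed system of size $O(\ell)$ that holds the cylinders
centered in $Q(y,j\ell+4)$, with its own independent $s$. The large
block is resonant if one of these systems has
$d(\lambda)\le\eta\equiv C_1\ell\delta$, where $C_1$ is fixed below.
Only candidates in $Q(z,3L)$ are involved.

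Two distant large blocks are resonant at a common $\lambda\in I$ with
probability at most $CY^4\ell^7\sqrt\eta$. For a single point this is
Eq.~(\ref{weg}). For an interval, condition on a closed system of one
block, and apply the uniform form of Lemma 1 to a system of the other
at each of the $O(\ell^2)$ eigenvalues near $I$. Also, the probability
that at some $\lambda\in I$ either covering contains four mutually
distant bad blocks is at most $C_0Y^8P(\ell,\delta)^2$.

It remains to show that $\sigma(z,L)<\delta^{Y-300}$ for a nonresonant
block without four such bad blocks. All its bad blocks lie in at most
three closed squares $S_i$ of half-side $7\ell$. Let $w_0$ be in the
large block, and let $u$ be a solution in $Q(w_0,L)$ with $|u|\le1$
and $u(w_0)\ne0$. We build a path from $w_0$ along which $|u|$ grows.

From a point outside the $S_i$, the definition of $\tau$ provides an
ordinary move, of length at most $\ell$, that multiplies $|u|$ by at
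least $1/\delta$.

From a point of $S_i$, go first to a point $w_*$ where $|u|$ is
largest on $S_i$. It lies in a small block with center $y$. Let $U$ be
the maximum of $|u|$ on the closure of $Q(y,52\ell)$. Each of the
three squares meets at most $16$ of the $49$ rings
$\big||w-y|-j\ell\big|\le2$, so one ring avoids them all. On that ring
$|u|\le\delta U$. Cut $u$ off in the middle of the ring. In the
attached closed system $\chi u=-R[\Delta,\chi]u$, and Eq.~(\ref{reg})
gives
\[
|u(w_*)|\le C\ell\delta U/\eta\le U/2
\]
for a suitable $C_1$. Go on to the point where $U$ is attained. This
exceptional move has length at most $67\ell$. Afterwards $|u|$ exceeds
its maximum on $S_i$, so the path never returns there.

Moves are possible while the path is within $L-70\ell$ of $w_0$. Each
at least doubles $|u|$, so the path must leave that region. At most
three moves are exceptional, and hence at least $Y-271$ are ordinary.
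Thus $|u(w_0)|\le\delta^{Y-271}$, which proves Eq.~(\ref{step}).

To iterate, fix an integer $Y_0\ge600/\zeta$. Starting from
$(\ell,\delta)$, put $Y_j=2^jY_0$, $\ell_{j+1}=Y_j\ell_j$ and
$\delta_{j+1}=\delta_j^{Y_j-300}$. Since $Y_j-300\ge Y_j/2$, induction
gives $\delta_j\le(K\ell_j)^{-32}$ and
$\delta_j\le2^{-32\cdot4^j}$. Set
\[
\pi_j=2^{-2^j}/(2^9C_0Y_j^8),\qquad p_\zeta^2=\pi_0 .
\]
If $P(\ell_j,\delta_j)\le\pi_j$, the first term in Eq.~(\ref{step}) is
at most $\pi_{j+1}/2$. The second is at most
$CY_j^4K^{-8}2^{-8\cdot4^j}$. This is below $\pi_{j+1}/2$ for all $j$
once $K^8$ is a large numerical multiple of $CY_0^{12}$. So
$P(\ell_j,\delta_j)\le\pi_j$ for all $j$.

For $\ell_{j+1}\le L<\ell_{j+2}$, apply Eq.~(\ref{step}) from the
scale $\ell_j$. The resulting probability is at most
$2^{O(j)}2^{-2^j}$, which is negligible because $\ln L=O(j^2)$. The
decay rate has been multiplied by at least
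$\prod_j(1-300/Y_j)\ge1-\zeta$. \done

Applied to a single point with small $\zeta$, Lemma 3 and the
definition (\ref{gamma}) give
\begin{align}
&\Pr\{\sigma(L)\ge e^{-gL}\}\ \text{is negligible}
&&(g<\gamma), \label{below}\\
&\liminf_{L\to\infty}\Pr\{\sigma(L)\ge e^{-gL}\}>0
&&(g>\gamma). \label{above}
\end{align}
Indeed, if Eq.~(\ref{above}) failed, the lemma would give
$\gamma\ge(1-\zeta)g$ for every $\zeta$. We can now compare the two
scenarios with $\sigma$, and thereby with each other.

\stat{Proof of Theorem 1.} In the `Inside' case, let $w$ be in the
surface layer. Then $G(w,\cdot)$ solves Eq.~(\ref{wave}) in $Q(L-9)$
and is bounded there by $CM$. Therefore
\BE
\Tin\le CM\sigma(L-10). \label{inup}
\EE
In the `Outside' case, let $\chi(x_1)$ rise from $0$ to $1$ within
$|x_1-L/2|\le1$. For $z$ near the left face and $w$ near the right
face, Eq.~(\ref{cut}) gives
\[
G(w,z)=-\int G(w,y)\,[\Delta,\chi]G(y,z)\,dy .
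\]
As functions of $y$, both Green functions are solutions bounded by
$CM$ in $10<x_1<L-10$. With $\ell=\lfloor L/2\rfloor-12$ we obtain
\BE
\Tout\le CLM^2\max_i\sigma(y_i,\ell)^2, \label{outup}
\EE
where at most nine blocks cover the strip $|x_1-L/2|\le2$. Each has
the same distribution as in the plane. By Lemma 2,
$\Pr\{M>e^{\sqrt L}\}$ is negligible. Equations
(\ref{below}), (\ref{inup}) and (\ref{outup}) now prove (i).

For the reverse `Inside' bound, let $u$ be a solution in $Q(L-1)$ with
$|u|\le1$. Cut it off between $Q(L-4)$ and $Q(L-3)$. A compactly
supported function is outgoing, so $\chi u=-G[\Delta,\chi]u$, and
$|u|\le CL\Tin$ on $Q(1)$. Covering a block by $O(L^2)$ translates of
$Q(1)$ gives, for every $t>0$,
\BE
\Pr\{\sigma(L)\ge CLt\}\le C_0L^2\Pr\{\Tin\ge t\}. \label{indown}
\EE

The reverse `Outside' bound needs more, because an opaque slab might
still guide waves along itself. Fix $0<\zeta\le1/4$, and put
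$L_1=\lceil\zeta L\rceil$ and $L_2=L+L_1$. Fill a $W\times W$ torus
with the medium, and let $R$ be its resolvent. Cut from it the four
slabs $L_1<\pm x_i<L_2$ and the two thick slabs $|x_i|<L_2$,
$i=1,2$, and place each separately in vacuum. Each of the four is an
`Outside' sample. Let $T$ be the largest of their transmissions, and
$M$ the larger of the norms for the two thick slabs.

Take a source $F$ supported in $Q(L_1)$ with $\|F\|=1$. Let $u_1$ be
its outgoing field in the thick slab $|x_1|<L_2$. Let $\chi_+(x_1)$
rise from $0$ to $1$ between $L_1+2$ and $L_1+3$. Then $\chi_+u_1$ is
the outgoing field, in the slab $L_1<x_1<L_2$, of the source
$-[\Delta,\chi_+]u_1$. This source lies at the left face of that slab,
and the integral of its modulus is at most $CLM$. Together with the
mirror argument, this yields
\[
|u_1|\le CLMT\quad\text{for}\quad\big||x_1|-L_2\big|\le5 .
\]
Now let $\chi(x_1)$ fall from $1$ to $0$ between $|x_1|=L_2-3$ and
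$L_2-2$. On the torus, Eq.~(\ref{cut}) gives
\[
RF=\chi u_1+R[\Delta,\chi]u_1 .
\]
The first term vanishes for $|x_1|\ge L_2$, and the second has norm at
most $CL^{3/2}MT\|R\|$. The same reasoning in the direction $x_2$
applies to the {\it same} function $RF$. Hence $RF$ has norm at most
$CL^{3/2}MT\|R\|$ on the entire complement of $Q(L_2)$.

Finally, let $u$ be any solution in $Q(L_2+4)$ with $|u|\le1$, and let
$\chi'$ cut it off between $Q(L_2+1)$ and $Q(L_2+2)$. Then
\[
\int Fu=\int(RF)\,H(\chi'u)=-\int(RF)\,[\Delta,\chi']u .
\]
Since $F$ is arbitrary, Eq.~(\ref{reg}) gives
$|u|\le CL^2MT\|R\|$ on $Q(L_1-1)$. By Lemmas 1 and 2,
$\|R\|\le L^{15}$ and $M\le L^{33}$ with probability tending to one.
The medium in $Q(L_2+4)$ has the same distribution as in the plane.
Put $\ell=L+2L_1+3$, so that $Q(z,\ell)\supset Q(L_2+4)$ for
$z\in Q(L_1-1)$. Covering a block by $O(\zeta^{-2})$ translates of
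$Q(L_1-1)$, we find, uniformly in $t$,
\begin{multline}
\Pr\{\sigma(\ell)\ge CL^{50}t\}\\
\le C_0\zeta^{-2}\big[\Pr\{\Tout\ge t\}+o(1)\big]. \label{outdown}
\end{multline}

For (ii), take $t=e^{-gL}$ and $\zeta$ so small that
$g>(1+2\zeta)\gamma$, and combine Eqs.~(\ref{indown}) and
(\ref{outdown}) with Eq.~(\ref{above}). For (iii), take $t=L^{-100}$
and $\zeta=1/4$. For small $c_0$ and large $L$, either inequality
verifies the hypothesis of Lemma 3, so $\gamma>0$.

For (iv), suppose $\gamma>0$ at $\lambda_1$. Take $K$ from Lemma 3 for
$\zeta=1/2$ and a fixed interval about $\lambda_1$; it serves for all
subintervals. Choose $\ell$ and $\delta\le(K\ell)^{-32}$ with
$\Pr\{\sigma(\ell)\ge\delta\}<p_{1/2}$ at $\lambda_1$. By
Eq.~(\ref{reg}), bounded sequences of solutions have locally uniformly
convergent subsequences. So $\sigma$ is upper semicontinuous in
$\lambda$, and the probability that $\sigma(\ell)\ge\delta$ somewhere
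in $I$ is below $p_{1/2}$ for a small enough interval $I$ about
$\lambda_1$. Lemma 3 applies to $I$. In particular $\gamma>0$ on $I$.

By the Borel--Cantelli lemma there is $g>0$ such that, almost surely,
for all large $L$, all $\lambda\in I$ and all integer points $y$ with
$6L\le|y|\le10L$,
\[
\min\{\sigma(0,L),\sigma(y,L)\}<e^{-gL}.
\]
If Eq.~(\ref{wave}) has a nonzero polynomially bounded solution $u$ in
the plane, then $\sigma(0,L)$ falls no faster than a power of $L$. The
bound must then hold for $\sigma(y,L)$, and so $u$ decays
exponentially. For classical wave operators with coefficients bounded
above and below, the values of $\lambda$ that admit a nonzero
polynomially bounded solution carry the full spectral
measure\cite{KKS}. The spectrum in $I$ is therefore pure point, with
exponentially decaying modes. Countably many such intervals cover the
set where $\gamma>0$. \done

We turn to the existence of localized waves. Just above their lowest
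resonance, thin cylinders act as a medium of negative permittivity
$1-n^2\beta/(k^2/k_0^2-1)$, much as thin wires do\cite{Pendry}. Rare
voids nevertheless support modes at every frequency. We make the first
effect precise on a finite scale, and let Lemma 3 deal with the voids.

\stat{Proof of Theorem 2.} Put $\Lambda=\ln(1/a)$ and
$\xi=k^2/k_0^2\in J$, so that $k^2b^2=2\xi/\Lambda$. In this proof
constants are independent of $a$ and $\xi$.

We first track the constant $K$. Since $k<1$, Eq.~(\ref{rellich}) is
needed only for $m=0$. Its right side is then at least $S(1)$, where
$S=f^2+(rf')^2$. Equation (\ref{radial}) gives $|dS/d\ln r|\le S$, so
$f^2\le S(1)/r$ and $A\le2S(1)/a$. Thus $\kappa\ge a/2$ for small $a$.
The other constants in Lemmas 1 and 3 are polynomial in $n$ and $1/k$.
Hence $K\le e^{C\Lambda}$.

Next, let $f$ be the $m=0$ solution with $f(a)=1$. Inside the cylinder
$f\propto J_0(nkr)$, so $af'(a)=-\xi/\Lambda+O(\Lambda^{-2})$.
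Outside,
\[
f(r)=1+af'(a)\ln\frac ra-k^2\int_a^r f(r')\ln\frac r{r'}\,r'dr'.
\]
So $f$ is bounded, and $f=1-\xi+O[(1+|\ln r|)/\Lambda]$ for
$a\le r\le1/2$. Using $rf'=af'(a)-k^2\int_a^rfr'dr'$, we find
\BE
\alpha\equiv\pi\frac{f'(1/2)}{f(1/2)}+\frac{\pi k^2}4
=k^2\Big[\frac{\pi b^2}{\xi-1}+O(\Lambda^{-1})\Big]. \label{alpha}
\EE

Let $B_j$ be the disks of radius $1/2$ about the centers. Suppose that
$v$ is real, has compact support and a square-integrable gradient, and
solves Eq.~(\ref{wave}) in each $B_j$. Its $m=0$ part in $B_j$ is then
$v_jf(r)/f(1/2)$ for a number $v_j$. Call the remainder $v_\perp$.
Define $\tilde v$ by replacing each $m=0$ part by the constant $v_j$,
which is then the mean of $\tilde v$ on $B_j$. Integrating the $m=0$
parts by parts gives
\begin{multline*}
{\cal E}(v)\equiv\int(|\nabla v|^2-k^2\epsilon v^2)
=\int(|\nabla\tilde v|^2-k^2\tilde v^2)\\
+\alpha\sum_jv_j^2-k^2(n^2-1)\int_{\rm cyl}v_\perp^2 .
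\end{multline*}
Because $v_\perp$ has zero angular mean,
$\int_{\rm cyl}v_\perp^2\le a^2\int|\nabla\tilde v|^2$. The last term
is thus at most $k^2b^2\int|\nabla\tilde v|^2$ in size.

By Eq.~(\ref{window}) we can fix $\rho''<\rho'<\rho$ with
$\pi\rho''b^2>\xi-1$ throughout $J$. Put
$\ell=\lceil\Lambda^2\rceil$, and divide the plane into square cells
of side $h=\lceil\Lambda^{1/4}\rceil$. Let $\Omega$ be the event that
every cell meeting $Q(2\ell)$ contains at least $\rho'h^2$ whole disks
$B_j$. The numbers of centers in unit squares are bounded and split
into a fixed number of independent families. Hoeffding's inequality
therefore gives $\Pr\Omega\ge1-C\ell^2e^{-ch^2}$, which tends to one.

In one such cell let $\bar v$ be the mean of $\tilde v$. Poincar\'e's
inequality gives
\[
\sum_j(v_j-\bar v)^2\le\frac4\pi\int(\tilde v-\bar v)^2
\le Ch^2\int|\nabla\tilde v|^2 .
\]
Use $v_j^2\ge(1-\theta)\bar v^2-(v_j-\bar v)^2/\theta$ with
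$1-\theta=\rho''/\rho'$. On $\Omega$ this yields, cell by cell,
\[
\sum_jv_j^2\ge\rho''\int\tilde v^2-Ch^2\int|\nabla\tilde v|^2 .
\]
Since $k^2h^2\to0$, the gradient terms in ${\cal E}$ have a positive
total coefficient for small $a$. By Eq.~(\ref{alpha}) there is thus
$c_1>0$ such that, for $v$ supported in $Q(2\ell)$,
\BE
{\cal E}(v)\ge c_1k^2\int\tilde v^2 . \label{coer}
\EE

We convert this into decay by Agmon's method\cite{Agmon}. Let $z$ be
in the closure of $Q(\ell)$, and let $u$ be a real solution in
$Q(z,\ell)$ with $|u|\le1$. Let $\Pi$ act as $r\mapsto\max(0,2r-1)$ in
the unit disk about each center, and as the identity elsewhere. It has
Lipschitz constant $2$ and moves points by at most $1/2$. With
$\mu=\sqrt{c_1}\,k/4$ and the Euclidean distance, put
\[
\phi(w)=\max\{0,\,e^{\mu(\ell-2-|\Pi(w)-z|)}-1\}.
\]
This weight is constant on each $B_j$, and
$|\nabla\phi|\le2\mu(\phi+1)$. Hence Eq.~(\ref{coer}) applies to
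$v=\phi u$. On the other hand, Eq.~(\ref{wave}) gives
\[
{\cal E}(\phi u)=\int|\nabla\phi|^2u^2
\le8\mu^2\int\tilde v^2+32\mu^2\ell^2 ,
\]
because $v=\tilde v$ outside the $B_j$. It follows that
$\int\tilde v^2\le4\ell^2$. As $f/f(1/2)$ is bounded, also
$\|\phi u\|\le C\ell$. Treating real and imaginary parts separately
and using Eq.~(\ref{reg}), we obtain on $\Omega$
\[
\sigma(\ell)\le e^{C\Lambda}e^{-\mu\ell}.
\]

Now $\mu\ell\ge c\Lambda^{3/2}$. For small $a$, the number
$\delta=e^{-\mu\ell/2}$ therefore satisfies both
$\delta\le(K\ell)^{-32}$ and
$\Pr\{\sigma(\ell)\ge\delta\}\le p_{1/2}$. Lemma 3 gives
$\gamma\ge\mu/4$, and Theorem 1(iv) gives localization.

Lastly, the Poisson process almost surely leaves arbitrarily large
disks empty. Plane waves cut off slowly in such disks are approximate
eigenfunctions for every $\lambda\ge0$. The spectrum is thus
$[0,\infty)$, and the eigenvalues are dense in $k_0^2J$. \done

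Several remarks are in order. For a regular array of the same density
and with centers more than $2$ apart, the event $\Omega$ holds
everywhere. Then $\tau\le\delta<1$ at every point, and no bounded
solution exists. So $J$ lies in a complete bandgap of the regular
array. Disorder closes this gap entirely, yet the decay survives in
both scenarios, and the states that fill $J$ are all localized.

The transmitter and receiver need not touch the sample. Let $T'$ be
defined like $\Tout$, with both confined to vacuum strips of unit
width at a fixed distance from the faces, and enlarge $D$ to contain
them. The three-circle inequality for $|\Delta u|\le C|u|$, applied
along a bounded chain of disks in each variable, gives
$\Tout\le CM^{1-\theta}T'^{\,\theta}$ for a fixed $\theta>0$. By
Lemma 2 and Theorem 1(iii), exponential decay of $T'$ with probability
tending to one already implies $\gamma>0$.

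The theorems are asymptotic, and we have not optimized the exponents.
They do not contradict the data of Ref.~\onlinecite{GCY}, which were
obtained for small samples and a single receiver. They do restrict the
interpretation of those data. Apart from a null set of frequencies,
either the `Outside' decay seen between the gaps does not persist over
the whole face at large $L$, or the `Inside' transmission must
eventually decay at least as fast. We have not shown that $\gamma>0$
at all frequencies, and Theorem 2 requires a very high index. Also,
the `Inside' bound in (ii) holds with probability of order $L^{-2}$,
so a faster decay for a typical source position is not excluded.

The ordering of phases observed in Ref.~\onlinecite{GCY} also follows
from $\gamma>0$. In the `Inside' scenario, $u={\rm Im}\,G(\cdot,0)$
solves Eq.~(\ref{wave}) with no source, because $\epsilon$ is real,
and $|u|\le\Tin$ in the surface layer. The identity
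$\chi u=-G[\Delta,\chi]u$ used for Eq.~(\ref{indown}) gives
\BE
|{\rm Im}\,G(w,0)|\le CLM\Tin,\qquad w\in Q(L-7).
\EE
Let $0<g'<g<\gamma$. Except with negligible probability, the right
side is below $e^{-gL}$. Wherever $|G(w,0)|\ge e^{-g'L}$ in $Q(L-7)$,
the phase of the field is then $0$ or $\pi$, up to an error of order
$e^{-(g-g')L}$.

In summary, for lossless and statistically isotropic arrays of
identical cylinders, the `Inside' and `Outside' scenarios share one
asymptotic decay rate, both within and outside the bandgaps of the
regular array. When the centers are separated by more than the optical
diameter, a positive rate implies Anderson localization. For thin
cylinders of high index the rate is positive in an explicit frequency
window, although the random medium has no gap.

\end{document}
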